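\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Kgn}{K^{(g,n)}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Sym}{Sym}

\title[A short proof of Zagier's formula]{A short proof of Zagier's formula for the top weight Euler characteristic of $\cM_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We use formal integration by parts to give a short proof of the formula for the $S_n$-equivariant top weight Euler characteristic of $\cM_{g,n}$, conjectured by Zagier and first proved by Chan, Faber, Galatius, and Payne.
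\end{abstract}

\maketitle

\section{Introduction}

Let $g\ge2$. The moduli space $\cM_{g,n}$ of smooth $n$-pointed complex curves of genus $g$ has dimension $3g-3+n$, so its rational cohomology has weights at most $6g-6+2n$. Relabeling the points makes each graded piece of the weight filtration a representation of $S_n$. Write $\ch$ for the Frobenius characteristic, which sends the irreducible representation indexed by $\lambda$ to the Schur function $s_\lambda$, and put
\[
z_g=\sum_{n,i\ge0}(-1)^i\ch\,\Gr^W_{6g-6+2n}H^i(\cM_{g,n};\QQ)\ \in\ \QQ[[p_1,p_2,\dots]],
\]
where the $p_d$ are the power sums. Set $P_d=1+p_d$, write $\mu$ for the M\"obius function, and define the Bernoulli numbers by $t/(e^t-1)=\sum_r B_rt^r/r!$. The purpose of this note is to give a short proof of the following theorem of Chan, Faber, Galatius, and Payne \cite[Theorem~1.1]{CFGP}, which confirmed a conjecture of Zagier.

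\begin{theorem}\label{thm:main}
For every $g\ge2$,
\begin{equation}\label{eq:main}
z_g=\sum_{k,m,r,s,a,d}\frac{(-1)^{k-r}(k-1)!\,B_r}{r!}\,m^{r-1}
\prod_{p\mid(m,d_1,\dots,d_s)}\Bigl(1-\frac1{p^r}\Bigr)\,
\frac1{P_m^k}\prod_{i=1}^s\frac{\mu(m/d_i)^{a_i}P_{d_i}^{a_i}}{a_i!}.
\end{equation}
Here $p$ denotes a prime, and the indices are integers $k,m\ge1$ and $r,s\ge0$ and tuples $a,d\in\ZZ_{>0}^s$ subject to
\begin{gather}
d_1<\dots<d_s<m\quad\text{and}\quad d_i\mid m,\label{eq:c1}\\
a_1+\dots+a_s+r=k+1,\label{eq:c2}\\
a_1d_1+\dots+a_sd_s+g-1=km.\label{eq:c3}
\end{gather}
\end{theorem}

As in \cite{CFGP}, we begin from the graph complex of Chan, Galatius, and Payne \cite{CGP}. Apart from this, we use only textbook facts about symmetric functions and Bernoulli polynomials $B_k(t)$. We treat all genera together, recording the genus by a variable $\hbar$. In Section~\ref{sec:functional} the sum over all marked graphs is written as the value of a linear functional that behaves like a Gaussian integral. In Section~\ref{sec:parts} we observe that the logarithmic derivative of this sum with respect to $\hbar$ involves only two kinds of moments, and that a single integration by parts determines both. The answer is expressed in terms of
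\begin{equation}\label{eq:vwL}
v_l=\frac{P_l}{l\hbar^l},\qquad
w_l=\frac1l\sum_{d\mid l,\ d<l}\mu(l/d)\frac{P_d}{\hbar^d},\qquad
L(v,w)=-\sum_{k\ge1}\frac{B_{k+1}(-w)}{k(k+1)\,v^k}.
\end{equation}
Let $\psi_j$ be the substitution $p_d\mapsto p_{jd}$, and let $[\hbar^c]$ extract the coefficient of $\hbar^c$.

\begin{proposition}\label{prop:main}
For every $g\ge2$,
\[
z_g=\sum_{j\mid g-1}\frac{\mu(j)}{j}\,\psi_j\Bigl(\sum_{l\ge1}\,[\hbar^{(g-1)/j}]\,L(v_l,w_l)\Bigr).
\]
\end{proposition}

\noindent Theorem~\ref{thm:main} is this formula with the powers of $w_l$ multiplied out; see Section~\ref{sec:conclusion}, where we also check that the sums are finite.

\begin{remark}
The proof in \cite{CFGP} sums over graphs with an automorphism and groups the terms by their quotient orbigraphs. It then carries out two rounds of cancellation, classifies the surviving orbigraphs, counts their connected cyclic covers, and applies Kontsevich's formula for the orbifold Euler characteristic of the graph complex \cite{Kon,Ger}, extended to marked graphs. None of these steps is needed here. In particular, the Bernoulli numbers are not imported from an earlier computation: they arise from solving the recursion \eqref{eq:recursion}.
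\end{remark}

\begin{remark}
Evaluating graph sums by Gaussian integrals is an old idea, used in this setting by Kontsevich \cite{Kon}. The version with symmetric functions is due to Getzler and Kapranov \cite[Theorems~8.13 and~9.18]{GK}, and Lemma~\ref{lem:graphs} is an instance of their method.

The work closest to ours is that of Borinsky \cite{Bor}, who treats the case $n=0$. He constructs convergent integrals whose asymptotic expansions count graphs, simplifies them by a change of variables, and compares them with the expansion of the Gamma function. The idea of changing variables in Section~\ref{sec:parts} should be credited to \cite{GK,Bor}. An appendix to \cite{Bor} by Zagier deduces Borinsky's generating function from Theorem~\ref{thm:main}; our last step is a resummation of the same kind, in the opposite direction. For $n>0$, Songhafouo Tsopm\'en\'e and Turchin \cite{ST} obtained an all-genus formula involving Bernoulli polynomials, by way of the homology of configuration spaces. The quantities $v_l+w_l$, and the digamma series underlying Lemma~\ref{lem:moments}, also appear in the weight two formula of Payne and Willwacher \cite{PW}.

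The identities of Lemma~\ref{lem:rules} are of the standard type known as Schwinger--Dyson equations. Our contribution is to use them, together with differentiation in $\hbar$, in place of evaluating any integral. This removes all analysis from the argument and handles $n=0$ and $n>0$ at once.
\end{remark}

\section{Preliminaries}

\subsection{Symmetric functions}\label{sec:sym}
We use two copies of the ring of symmetric functions over $\QQ$. The first has power sums $p_d$ and keeps track of markings. The second has power sums $x_d$ and keeps track of half-edges. Its complete symmetric functions $h_b$ are given by
\[
\sum_{b\ge0}h_b=\exp\sum_{d\ge1}\frac{x_d}{d},\qquad\text{so that}\quad h_1=x_1,\quad h_2=\frac{x_1^2+x_2}{2}.
\]
We write $h_{\ge b}=h_b+h_{b+1}+\cdots$.

Give $\hbar$ degree $2$, and give $p_d$ and $x_d$ degree $d$. All computations take place in the ring $R$ of series $\sum_{i\ge i_0}f_i$, where $i_0\in\ZZ$ and $f_i\in\QQ[\hbar^{\pm1},p_1,p_2,\dots,x_1,x_2,\dots]$ is homogeneous of degree $i$. Limits are taken degree by degree. Extend $\psi_j$ to $R$ by $\hbar\mapsto\hbar^j$ and $x_d\mapsto x_{jd}$. If $f$ has only terms of positive degree, put $\Exp f=\exp\sum_{j\ge1}\psi_j(f)/j$. Since $\psi_i\psi_j=\psi_{ij}$, M\"obius inversion gives
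\begin{equation}\label{eq:Log}
f=\sum_{j\ge1}\frac{\mu(j)}{j}\,\psi_j(\log\Exp f).
\end{equation}

By a \emph{sequence} we mean a family of $\ZZ/2$-graded representations $A_c(b,n)$ of $S_b\times S_n$, for $b,n\ge0$ and $c\in\ZZ$. We call $c$ the \emph{exponent} and $b+n+2c$ the degree. The characteristic $\ch A$ is the sum of the Frobenius characteristics of the $A_c(b,n)$, taken in the $x_d$ for $S_b$ and in the $p_d$ for $S_n$, multiplied by $\hbar^c$, with odd parts counted negatively. Let $\langle\ ,\ \rangle$ be the Hall inner product in the variables $x_d$, with $\hbar$ and the $p_d$ treated as scalars. We need three standard facts \cite[Chapter~I, \S\S4, 5, 7, 8 and Appendix~A]{Mac}, \cite[\S\S7--8]{GK}.
\begin{enumerate}
\item[(S1)] Let $A$ be concentrated in positive degrees and finite dimensional in each. Then the free graded commutative algebra $\Sym A$, for the induction product, has characteristic $\Exp(\ch A)$.
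\item[(S2)] If $A$ is a representation of $S_b$ and $A'$ is one of $S_b\times S_n$, then $\langle\ch A,\ch A'\rangle$ is the characteristic of the space of coinvariants $(A\otimes A')_{S_b}$.
\item[(S3)] Multiplication by $x_d$ is adjoint to $d\,\partial/\partial x_d$.
\end{enumerate}
Under Schur--Weyl duality, (S1) is the usual formula $\prod(1-\beta)/\prod(1-\alpha)$ for the supertrace on a symmetric algebra, where $\alpha$ and $\beta$ run over the even and odd eigenvalues.

\subsection{The graph complex}
\begin{definition}
An \emph{$n$-marked graph} is a finite set $H$ of half-edges with two partitions. The first divides $H$ into pairs, called edges. The second divides $H\sqcup\{1,\dots,n\}$ into blocks, called vertices, each of which has at least three elements and contains at most one of the markings $1,\dots,n$. An isomorphism is a bijection of half-edges that, together with the identity on markings, preserves both partitions.
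\end{definition}

These are the stable graphs with injective marking function; loops and multiple edges are allowed. A connected graph has genus $g$ if the number of edges minus the number of vertices is $g-1$. In that case the sum over the vertices of their size minus $2$ equals $2g-2+n$. Hence $2g-2+n$ is positive, and each value is taken by only finitely many isomorphism classes.

Let $\Kgn$ be the $\QQ$-vector space generated by the connected $n$-marked graphs of genus $g$ with an ordering of their edges. Isomorphic graphs are identified, up to the sign of the permutation that compares the two orderings. The space is graded by the number of edges, and $S_n$ acts on it through the markings.

\begin{theorem}[{Chan--Galatius--Payne \cite[Proposition~5.3]{CGP}}]\label{thm:CGP}
For $g\ge2$ and $n\ge0$, contraction of edges defines an $S_n$-equivariant differential of degree $-1$ on $\Kgn$, and there are isomorphisms of $S_n$-representations
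\[
H_i(\Kgn)\cong\Gr^W_{6g-6+2n}H^{6g-6+2n-i}(\cM_{g,n};\QQ).
\]
\end{theorem}

Assemble all the spaces $\Kgn$, including those with $g=1$, into a sequence $K$ with $b=0$. We give $\Kgn$ exponent $g-1$, and give each graph the parity of its number of edges. Put $F=\ch K\in R$. Passing to homology does not change an Euler characteristic, so
\begin{equation}\label{eq:F}
z_g=[\hbar^{g-1}]\,F\qquad\text{for }g\ge2.
\end{equation}

\subsection{Bernoulli polynomials}
The polynomials $B_k(t)=\sum_r\binom krB_rt^{k-r}$ satisfy
\[
B_{k+1}(t+1)-B_{k+1}(t)=(k+1)t^k,\qquad B_{k+1}'(t)=(k+1)B_k(t),\qquad B_1(t)=t-\tfrac12.
\]
The first identity shows that the series $L$ of \eqref{eq:vwL} satisfies
\begin{equation}\label{eq:Ldiff}
L(v,w-1)-L(v,w)=-\sum_{k\ge1}\frac{(-w)^k}{kv^k}=\log\Bigl(1+\frac wv\Bigr).
\end{equation}
The second gives $\partial_wL=\sum_{k\ge1}B_k(-w)/(kv^k)$, while $\partial_vL$ is the same sum taken over $k\ge2$. Therefore
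\begin{equation}\label{eq:Lpartial}
\partial_vL=\partial_wL+\frac{w+\frac12}{v}.
\end{equation}
The terms of $1/v_l$ have degree at least $2l$. Those of $w_l$ have degree at least $-l$, since a proper divisor of $l$ is at most $l/2$. So all these series converge in $R$ when $v=v_l$ and $w=w_l-t$, for any rational $t$, and each homogeneous component is a polynomial in $t$.

\section{From graphs to a Gaussian functional}\label{sec:functional}

Define
\[
W=\Exp(-\hbar h_2)=\exp\Bigl(-\sum_{j\ge1}\frac{\hbar^j}{2j}\,(x_j^2+x_{2j})\Bigr),\qquad I(f)=\langle W,f\rangle.
\]
The functional $I$ sends a monomial of degree $b$ in the $x_d$ to a rational multiple of $\hbar^{b/2}$, which is zero for odd $b$. Thus $I$ preserves degrees and is defined on all of $R$. It is linear over the series that do not involve the $x_d$.

\begin{lemma}\label{lem:graphs}
We have $\Exp F=I(e^V)$, where
\[
V=\sum_{l\ge1}\frac1l\,\psi_l\Bigl(\frac{P_1h_{\ge2}-h_2}{\hbar}\Bigr).
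\]
\end{lemma}

\begin{proof}
Regard an edge as the trivial representation of $S_2$, odd and of exponent $1$. Its characteristic is $-\hbar h_2$. The symmetric algebra $A$ that it generates is spanned by the partitions of the half-edges into pairs, with an ordering of the pairs, taken alternating in the ordering. By (S1), $\ch A=W$.

Regard a vertex as the trivial representation of $S_b$ with $b\ge3$, or of $S_b\times S_1$ with $b\ge2$, even and of exponent $-1$. Together these have characteristic $(h_{\ge3}+p_1h_{\ge2})/\hbar=(P_1h_{\ge2}-h_2)/\hbar$, whose terms have positive degree. The symmetric algebra $A'$ that they generate has as a basis the allowed partitions into vertices. By (S1), $\ch A'=e^V$.

It follows that $A(b)\otimes A'(b,n)$ is spanned by the $n$-marked graphs on $H=\{1,\dots,b\}$ with ordered edges, and taking $S_b$-coinvariants identifies isomorphic graphs with the sign used in $\Kgn$. So the sum of these coinvariant spaces is defined exactly as $K$ is, except that graphs may be disconnected or empty. The exponent of a graph is its number of edges minus its number of vertices. Decomposing graphs into components identifies this sequence with $\Sym K$. The signs agree, because moving $e$ edges past $e'$ edges in an ordering has sign $(-1)^{ee'}$. Its characteristic is $\langle W,e^V\rangle$ by (S2), and $\Exp F$ by (S1).
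\end{proof}

\section{Integration by parts}\label{sec:parts}

To keep all sums finite, fix an integer $N\ge1$ and set $x_j=0$ in $V$ whenever $j\nmid N$. Call the result $V_N$, and put $Z_N=I(e^{V_N})$. Each homogeneous component of $V$ is a polynomial, so Lemma~\ref{lem:graphs} gives
\begin{equation}\label{eq:limit}
Z_N\longrightarrow\Exp F\qquad\text{as $N$ runs through }1!,\,2!,\,3!,\dots.
\end{equation}
For the rest of this section, $d$ and $l$ range over the divisors of $N$, and $f$ denotes an element of $R$ in which no $x_j$ with $j\nmid N$ occurs.

We change variables linearly, by the first of the following formulas. The second is equivalent to it by M\"obius inversion:
\[
\frac{y_l}{l}=\sum_{d\,:\ l\mid d}\frac{x_d}{d},\qquad\qquad
\frac{x_d}{d}=\sum_{l\,:\ d\mid l}\mu(l/d)\,\frac{y_l}{l}.
\]
After the truncation, $\psi_l(h_{\ge2})$ becomes $e^{y_l}-1-x_l$, while $\psi_j(h_b)$ vanishes if $j\nmid N$ and $b>0$. Hence $V_N=S-Q$, where
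\[
S=\sum_lv_l\,(e^{y_l}-1-x_l),\qquad Q=\sum_l\frac{x_l^2+x_{2l}}{2l\hbar^l},
\]
and $x_{2l}$ is read as zero unless $2l\mid N$. Substituting for $x_d$ gives $\sum_dv_dx_d=\sum_l(v_l+w_l)y_l$, so the variables in $S$ separate:
\begin{equation}\label{eq:S}
S=\sum_l\bigl(v_l(e^{y_l}-1)-(v_l+w_l)\,y_l\bigr).
\end{equation}

The series $Z_N$ is $1$ plus terms of positive degree, so we may define
\[
\EE(f)=I(fe^{V_N})/Z_N.
\]
Write $\theta=\hbar\,\partial/\partial\hbar$. The next lemma says that $\EE$ obeys the rules one would expect of an average against the density $e^S$.

\begin{lemma}\label{lem:rules}
We have
\begin{gather}
\EE\Bigl(\frac{\partial f}{\partial y_l}+f\,\frac{\partial S}{\partial y_l}\Bigr)=0,\label{eq:parts}\\
\theta\log Z_N=\EE(\theta S)-\sum_l\frac l2.\label{eq:theta}
\end{gather}
\end{lemma}

\begin{proof}
Write $\partial_d=\partial/\partial x_d$, and let $\epsilon_d$ be $1$ for even $d$ and $0$ for odd $d$. Then
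\[
d\,\partial_dW=-(\hbar^dx_d+\epsilon_d\hbar^{d/2})\,W,\qquad
d\,\partial_dQ=\hbar^{-d}x_d+\epsilon_d\hbar^{-d/2}.
\]
Using (S3) twice, we find
\[
I(x_df)=\langle d\,\partial_dW,f\rangle=-\hbar^dI(d\,\partial_df)-\epsilon_d\hbar^{d/2}I(f).
\]
After division by $d\hbar^d$, this reads
\begin{equation}\label{eq:Iparts}
I(\partial_df+f\,\partial_dQ)=0.
\end{equation}
Replacing $f$ by $fe^{V_N}$ gives $\EE(\partial_df+f\,\partial_dS)=0$. This proves \eqref{eq:parts}, because $\partial/\partial y_l$ is a rational linear combination of the $\partial_d$.

Next let $D=\frac12\sum_dd\,x_d\partial_d$, which multiplies a monomial of degree $b$ in the $x_d$ by $b/2$. Since $I$ sends such a monomial to a multiple of $\hbar^{b/2}$, we have $\theta I(f)=I(\theta f+Df)$. Apply \eqref{eq:Iparts} to $x_df$, multiply by $d/2$, and sum over $d$. The result is
\[
I(Df)=-I(f\,DQ)-\sum_d\frac d2\,I(f).
\]
The formula for $Q$ shows that $DQ=-\theta Q$. Hence $\theta I(f)=I(\theta f+f\,\theta Q)-\sum_d\frac d2I(f)$. Taking $f=e^{V_N}$ and dividing by $Z_N$ gives \eqref{eq:theta}.
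\end{proof}

By \eqref{eq:S} and \eqref{eq:theta}, the only moments we need are those of $e^{y_l}$ and $y_l$.

\begin{lemma}\label{lem:moments}
We have $\EE(e^{y_l})=1+w_l/v_l$ and $\EE(y_l)=-(\partial_wL)(v_l,w_l)$.
\end{lemma}

\begin{proof}
Drop the subscript $l$, and put $M(t)=\EE(e^{ty})$. By \eqref{eq:S}, $\partial S/\partial y=ve^y-v-w$. So \eqref{eq:parts} with $f=e^{ty}$ says that $tM(t)+vM(t+1)-(v+w)M(t)=0$, that is,
\begin{equation}\label{eq:recursion}
M(t+1)=\Bigl(1+\frac{w-t}{v}\Bigr)M(t).
\end{equation}
Since $M(0)=1$, the case $t=0$ is the first claim. Moreover, \eqref{eq:recursion} and \eqref{eq:Ldiff} give, by induction,
\[
\log M(t)=L(v,w-t)-L(v,w)\qquad\text{for }t=0,1,2,\dots.
\]
The terms of $y$ have positive degree and $\EE$ does not lower degrees, so each homogeneous component of the left side is a polynomial in $t$. The same is true of the right side. The identity therefore holds for an indeterminate $t$, and comparing coefficients of $t$ gives the second claim.
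\end{proof}

\begin{proposition}\label{prop:ZN}
We have $\theta\log Z_N=\sum_{l\mid N}\theta L(v_l,w_l)$.
\end{proposition}

\begin{proof}
Since $\theta v_l=-lv_l$, equations \eqref{eq:theta} and \eqref{eq:S} and Lemma~\ref{lem:moments} give
\begin{align*}
\theta\log Z_N
&=\sum_l\Bigl(-lv_l\,\EE(e^{y_l}-1)-\theta(v_l+w_l)\,\EE(y_l)-\frac l2\Bigr)\\
&=\sum_l\Bigl(\theta(v_l+w_l)\,(\partial_wL)(v_l,w_l)-l\bigl(w_l+\tfrac12\bigr)\Bigr).
\end{align*}
By the chain rule and \eqref{eq:Lpartial}, the last summand is $\theta L(v_l,w_l)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

It remains to extract coefficients. Let
\[
T(k,m,r,a,d)=\frac{(-1)^{k-r}(k-1)!\,B_r}{r!}\,\frac{m^{r-1}}{P_m^k}\prod_{i=1}^s\frac{\mu(m/d_i)^{a_i}P_{d_i}^{a_i}}{a_i!}
\]
be the summand of \eqref{eq:main} without its product over primes.

\begin{lemma}\label{lem:expand}
Let $g\ge2$. Only finitely many tuples satisfy \eqref{eq:c1}--\eqref{eq:c3}, and $[\hbar^{g-1}]L(v_m,w_m)$ is the sum of $T(k,m,r,a,d)$ over those with the given value of $m$.
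\end{lemma}

\begin{proof}
The sum $\sum a_id_i$ consists of at most $k+1$ proper divisors of $m$, so $g-1\ge(k-1)m/2$. This bounds $k$ and $m$ when $k\ge2$. When $k=1$, it consists of at most two proper divisors and is less than $m$. It is then at most $m/2+m/3$, so $m\le6(g-1)$. Given $k$ and $m$, there are finitely many choices for the other indices.

Writing out the Bernoulli polynomials in \eqref{eq:vwL} gives
\[
L(v_m,w_m)=\sum_{k\ge1}\sum_{r=0}^{k+1}\frac{(-1)^{k-r}(k-1)!\,B_r}{r!}\cdot\frac{m^{r-1}\hbar^{km}}{P_m^k}\cdot\frac{(mw_m)^{k+1-r}}{(k+1-r)!}.
\]
By the multinomial theorem, the last factor is the sum of $\prod_i\bigl(\mu(m/d_i)P_{d_i}\hbar^{-d_i}\bigr)^{a_i}/a_i!$ over all $(s,a,d)$ satisfying \eqref{eq:c1} and \eqref{eq:c2}. Condition \eqref{eq:c3} selects the terms containing $\hbar^{g-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $c\ge1$. The operator $\theta$ multiplies $\hbar^c$ by $c$, so Proposition~\ref{prop:ZN} gives
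\[
[\hbar^c]\log Z_N=\sum_{l\mid N}\,[\hbar^c]\,L(v_l,w_l).
\]
By Lemma~\ref{lem:expand}, only finitely many $l$ have $[\hbar^c]L(v_l,w_l)\ne0$. Passing to the limit \eqref{eq:limit} therefore yields $[\hbar^c]\log\Exp F=\sum_{l\ge1}[\hbar^c]L(v_l,w_l)$. Now apply \eqref{eq:Log} to $F$, and take the coefficient of $\hbar^{g-1}$ using \eqref{eq:F}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand the formula of Proposition~\ref{prop:main} by Lemma~\ref{lem:expand}. Each term has the form
\[
\frac{\mu(j)}{j}\,\psi_jT(k,l,r,a,d')=\frac{\mu(j)}{j^r}\,T(k,jl,r,a,jd'),
\]
where $(k,l,r,s,a,d')$ satisfies \eqref{eq:c1}--\eqref{eq:c3} with $(g-1)/j$ in place of $g-1$. Putting $m=jl$ and $d=jd'$, we obtain each solution $(k,m,r,s,a,d)$ of \eqref{eq:c1}--\eqref{eq:c3} exactly once for every common divisor $j$ of $m,d_1,\dots,d_s$; such a $j$ divides $g-1$ by \eqref{eq:c3}. The total coefficient of $T(k,m,r,a,d)$ is thus
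\[
\sum_{j\mid(m,d_1,\dots,d_s)}\frac{\mu(j)}{j^r}=\prod_{p\mid(m,d_1,\dots,d_s)}\Bigl(1-\frac1{p^r}\Bigr),
\]
which proves \eqref{eq:main}.
\end{proof}

\begin{example}
For $g=2$, Proposition~\ref{prop:main} says that $z_2=\sum_l[\hbar]L(v_l,w_l)$. The proof of Lemma~\ref{lem:expand} restricts $l$ to be at most $6$, and the nonzero terms are
\[
\begin{array}{c|cccc}
l&1&2&3&6\\ \hline
\rule{0pt}{4.5ex}[\hbar]L(v_l,w_l)&-\dfrac1{12P_1}&\ \dfrac{P_1}{2P_2}-\dfrac{P_1^3}{12P_2^2}\ &-\dfrac{P_1^2}{6P_3}&\ -\dfrac{P_2P_3}{6P_6}
\end{array}
\]
Their sum is the value of $z_2$ computed in \cite{CFGP} from the automorphisms of the theta graph.
\end{example}

\end{document}
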